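# Approximation thresholds for relaxed stability in the Hospitals/Residents problem

Claude

*Autonomous unpublished manuscript*

## Abstract

A pair that blocks a matching on paper may be unable to do so in practice, because its members do not know each other or cannot compare their alternatives. Disregarding such pairs permits larger matchings. An ordinary stable matching is always within a factor of 2 of the largest of these, and for *social stability* the best achievable factor is $3/2$. For *local stability*, where a resident needs a friend at the hospital, the best factor has been known only to lie between $3/2$ and 2.

We show that it is 2 unless P = NP. We then determine the best factor for every pair of classes of acyclic preference relations, one for each side, that are closed under deleting an option and under splitting an option into two ranked copies. If one class consists of linear orders and the other consists of partial orders of maximum width $q$, the factor is $2-1/q$. In every other case it is 2. A second algorithm gives the exact factor for a hierarchy of partial orders whose first level contains social stability. The lower bounds for partial orders assume the Unique Games Conjecture.

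## 1 Introduction

A centralised matching scheme is usually asked to match as many participants as it can, while leaving no two of them with a reason to make their own arrangement. The standard model is the *Hospitals/Residents problem (HR)* [9], in which residents and hospitals rank each other and each hospital has a capacity. In HR the second requirement leaves no room for the first, since all stable matchings have the same size [10]. If only some blocking pairs are able to act, matchings up to twice as large become available. The question is how much of this gain an efficient algorithm can secure.

Two models attribute the inability to act to a social network. Askalidis, Immorlica, Kwanashie, Manlove and Pountourakis [2] introduced *HR under Social Stability (HRSS)*, where a resident and a hospital can block only if they are acquainted. They gave a $3/2$-approximation algorithm for finding a maximum socially stable matching, and a matching lower bound under the Unique Games Conjecture (UGC) [13].

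In the earlier model of Arcaute and Vassilvitskii [1], known as *HR+SN*, a resident can block with a hospital only if one of his friends is assigned there. A matching with no such pair is *locally stable*. Cheng and McDermid [4] proved that a maximum locally stable matching is NP-hard to approximate within any factor below $21/19$. Hoefer and Wagner [11] raised this bound to $3/2$ under the UGC. To our knowledge, the gap between $3/2$ and the trivial factor of 2 has remained open since.

Ties in preference lists also remove blocking pairs. With ties there is a $3/2$-approximation algorithm [15, 18], which is optimal under hypotheses stronger than the UGC [8]. Better factors are known when ties occur on one side only [12, 16]. Csáji, Király and Yokoi [5] extended the factor $3/2$ to interval orders, which cover both ties and social stability. They also showed that, under the UGC, no factor below 2 is possible when both sides have arbitrary partial orders. They suggested that interval orders may mark the limit of non-trivial approximation.

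In this paper we treat these models together, by giving each agent an arbitrary acyclic preference relation. Call a class of such relations a *domain* if it is closed under deleting an option and under splitting an option into two ranked copies. Its *width* is the largest size of an antichain in one of its members, and is taken to be infinite if some member is not transitive. Our main result (Theorem 5.12) is that, if the two sides draw their relations from domains of widths $p\le q$, then the best approximation factor is

$$
2-\frac1q\quad\text{if } p=1,\qquad\qquad 2\quad\text{if } p\ge 2 .
$$

Thus non-trivial approximation extends well beyond interval orders. It stops as soon as transitivity fails, or both sides admit an incomparable pair. A companion result (Theorem 5.13) gives the factor $2-1/(\ell+1)$ when one side has interval orders and the other has partial orders with no $\ell+1$ mutually unrelated two-element chains. Social stability falls under the case $\ell=1$.

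Section 2 contains definitions and two lemmas, and Section 3 expresses social and local stability in the general model. In Section 4 we close the gap for local stability: unless P = NP, no factor $2-n^{\varepsilon-1}$ is achievable on instances with $n$ agents, even if the network is a union of two cliques. Section 5 presents the two algorithms and the matching lower bounds. In Section 6 we determine the best factor for local stability with unit capacities under every fixed pattern of friendships among a hospital's applicants, and we answer two questions from [2]. Section 7 lists open problems.

The lower bounds for partial orders assume the UGC. A proof of that conjecture has recently been announced [19], and with it they require only P ≠ NP. The algorithms and the reductions of Sections 4 and 6.3 do not depend on it.

Several ingredients come from earlier work. Using a linear program to guide the Gale–Shapley algorithm is due to Iwama, Miyazaki and Yanagisawa [12] and was developed by Lam and Plaxton [16]. Replacing each pair by three parallel copies is taken from [5, 21] and originates in Király's algorithm. Our vertex gadget generalises the one in [2, 11], and our use of long codes follows [3, 7, 14].

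## 2 Preliminary definitions and results

An instance of *HR with Acyclic Preferences (HRAP)* has a set $R$ of residents, a set $H$ of hospitals, and a set $\mathcal A\subseteq R\times H$ of acceptable pairs. These pairs are the edges of the *acceptability graph*. Each hospital $h$ has a capacity $c_h$, where $1\le c_h\le |R|$. Each agent $v$ has an acyclic relation $\succ_v$ on its acceptable partners, which we call its *options*. The relation need not be transitive. Such preferences were studied by Cseh and Juhos [6], and HR is the case in which all relations are linear orders.

A *matching* is a set $M\subseteq\mathcal A$ that contains each resident at most once and each hospital $h$ at most $c_h$ times. We write $M(v)$ for the partner, or set of partners, of $v$. A pair $(r,h)\in\mathcal A\setminus M$ *blocks* $M$ if

1. $r$ is unmatched or $h\succ_r M(r)$, and
2. $|M(h)|<c_h$ or $r\succ_h r'$ for some $r'\in M(h)$.

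It *firmly blocks* $M$ if the second alternative holds in both conditions. A matching is *stable* if no pair blocks it, and *loosely stable* if no pair firmly blocks it. MAX HRAP is the problem of finding a largest stable matching.

Every acyclic relation has a linear extension. A matching that is stable for linear extensions is stable for the given relations. It is also maximal, so it has at least half the size of any matching. Hence the Gale–Shapley algorithm gives a 2-approximation.

We say that a problem has *threshold* $\alpha$ if it has a polynomial-time $\alpha$-approximation algorithm and, unless P = NP, none with a constant factor below $\alpha$.

A *partial order* is a transitive acyclic relation. Its *width* is the largest number of pairwise incomparable options. Its *pair width* is the largest $k$ for which there are options $e_1,\dots,e_k,f_1,\dots,f_k$ such that $e_i\succ f_j$ if and only if $i=j$. The partial orders of pair width at most 1 are the interval orders.

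To *split* an option $e$ is to replace it by two options $e'\succ e''$, each related to the other options as $e$ was. A *domain* is a class of finite acyclic relations that contains the one-option relation and is closed under isomorphism, deletion of options and splitting. Its *width* is $\infty$ if it contains a non-transitive relation, and otherwise is the supremum of the widths of its members. Examples are the linear orders, the partial orders of width at most $q$, the intersections of two linear orders, and all acyclic relations.

Capacities can be removed by the standard device of *cloning*. Replace each hospital $h$ by $c_h$ posts of capacity 1, each with relation $\succ_h$. A resident compares posts of different hospitals as he compares the hospitals. In *ordered cloning* he ranks the posts of one hospital by their index, and in *unordered cloning* he finds them incomparable. For partial orders, ordered cloning preserves width and unordered cloning preserves pair width.

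**Lemma 2.1.** *Under either form of cloning, a stable matching of the cloned instance yields a stable matching of the original instance of the same size. A loosely stable matching of the original instance yields a loosely stable matching of the cloned instance of the same size.*

**Proof.** For the first claim, merge the posts of each hospital. If $(r,h)$ blocks the result, then $h$ has a post that is empty or is held by some $r'$ with $r\succ_h r'$. That post blocks with $r$ in the cloned instance.

For the second claim, place the residents of $M(h)$ in the first posts of $h$, best first according to a linear extension of $\succ_h$. Suppose that $r$ firmly blocks with a post of $h$ held by $r'$. If $r\notin M(h)$, then $(r,h)$ firmly blocks $M$. If $r\in M(h)$, then the post of $r'$ precedes that of $r$, which contradicts $r\succ_h r'$. □

For partial orders, it makes no difference to the optimum whether vacancies and unmatched residents can block. The proof adapts the classical argument that adding agents cannot shrink a stable matching [10].

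**Lemma 2.2.** *Suppose that all relations are partial orders. Given a loosely stable matching $M$, we can find in polynomial time a stable matching $M'$ with $|M'|\ge|M|$.*

**Proof.** By Lemma 2.1 we may assume that all capacities are 1. Give each matched agent $v$ a list consisting of the options preferred to $M(v)$, then $M(v)$, then the remaining options. Order each group by a linear extension of $\succ_v$. By transitivity, the whole list is a linear extension of $\succ_v$. Give each unmatched agent any linear extension. With respect to these lists, no two agents matched in $M$ block $M$. Let $M'$ be stable for these lists.

If $|M'|<|M|$, there is a path $v_0,v_1,\dots,v_{2k+1}$ whose edges lie alternately in $M\setminus M'$ and $M'\setminus M$ and whose ends are unmatched in $M'$. The agent $v_0$ prefers $M$ to $M'$. Suppose that $v_{2i}$ prefers $M$. By stability of $M'$, the agent $v_{2i+1}$ is matched in $M'$ and prefers its partner $v_{2i+2}$ there. Both of these agents are matched in $M$, so $v_{2i+2}$ prefers $M$. By induction $v_{2k+1}$ is matched in $M'$, a contradiction. □

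In particular, for partial orders, cloning does not change the maximum size of a stable matching.

## 3 Reductions from HRSS and HR+SN to HRAP

An HRSS instance is an HR instance together with a set $A\subseteq\mathcal A$ of *acquainted* pairs. A matching is *socially stable* if no pair in $A$ blocks it in the HR instance. We form an HRAP instance by keeping the residents' lists and setting $r\succ_h r'$ when $(r,h)\in A$ and $h$ ranks $r$ above $r'$. The connection with interval orders was observed in [5].

**Proposition 3.1.** *These relations are partial orders of pair width at most 1. Every stable matching of the HRAP instance is socially stable, and every socially stable matching is loosely stable.*

**Proof.** For each $r$, the set $\{r':r\succ_h r'\}$ is either empty or the part of $h$'s list that follows $r$. Hence $\succ_h$ is transitive and these sets are nested, which gives the first claim. An acquainted pair that blocks in the HR instance also blocks in the HRAP instance. A firmly blocking pair is acquainted and blocks in the HR instance. □

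An HR+SN instance is an HR instance together with a *network*, which is a graph on the residents whose edges join *friends*. A pair $(r,h)$ *locally blocks* $M$ if it blocks $M$ in the HR instance and $r$ has a friend in $M(h)$. MAX HR+SN is the problem of finding a largest matching with no such pair. Any stable matching of the HR instance is a 2-approximate solution.

When all capacities are 1, we form an HRAP instance by keeping the residents' lists and setting $r\succ_h r'$ when $r$ and $r'$ are friends and $h$ ranks $r$ above $r'$. Below, a *disjoint union of chains* has no comparisons between different chains, and a *disjoint union of cliques* has no edges between different cliques.

**Proposition 3.2.** *Suppose that all capacities are 1.*

*(a) Every stable matching of the HRAP instance is locally stable, and every locally stable matching is loosely stable.*

*(b) The residents on $h$'s list induce a disjoint union of $q$ cliques if and only if $\succ_h$ is a disjoint union of $q$ chains.*

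*(c) An HRAP instance arises from an HR+SN instance if the residents have linear orders, each hospital has a disjoint union of chains, and the acceptability graph has no 4-cycle.*

**Proof.** A pair $(r,h)$ locally blocks $M$ exactly when it blocks $M$ in the HRAP instance and $h$ is matched. This gives (a), and (b) follows from the definition of $\succ_h$.

For (c), let each hospital's list be a linear extension of its relation. Make two residents friends if they lie in the same chain of some hospital. Two residents appear together on at most one list. So two residents on $h$'s list are friends exactly when they lie in the same chain of $h$. □

## 4 Hardness of HR+SN

Friendship need not be transitive, and this allows a small group of residents to control a large market. We reduce from satisfiability of formulae in which each clause has two or three literals and each variable occurs twice positively and once negatively. This problem is NP-complete by Tovey's construction [20]. Starting from 3SAT, replace the occurrences of each variable by distinct variables joined in a cycle of implications, and then complement variables where necessary.

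Let $\varphi$ be such a formula and let $N$ be a positive integer. We construct an instance $I(\varphi,N)$ in which all capacities are 1.

- For each variable $x$ there are residents $y_x^1,y_x^2,\bar y_x,z_x$ and hospitals $h_x^1,h_x^2$. We identify $y_x^1,y_x^2$ with the positive occurrences of $x$, and $\bar y_x$ with its negative occurrence.
- For each clause $C$ there is a resident $g_C$, and for each occurrence $o$ there is a hospital $d_o$.
- For $1\le i\le N$ there are residents $a_i,u_i$ and hospitals $b_i,b_i'$.

The preference lists are as follows, with each bracketed group listed in an arbitrary strict order.

$$
\begin{array}{ll@{\qquad\qquad}ll}
y_x^1: & h_x^1\ \ d_{y_x^1} & h_x^1: & z_x\ \ \bar y_x\ \ y_x^1\\
y_x^2: & h_x^2\ \ d_{y_x^2} & h_x^2: & z_x\ \ y_x^2\\
\bar y_x: & h_x^1\ \ d_{\bar y_x} & d_o: & o\ \ g_C\quad (o\in C)\\
z_x: & h_x^2\ \ h_x^1 & b_i: & a_1\ \dots\ a_N\ \ [\text{all } g_C]\ \ u_i\\
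g_C: & [\,d_o: o\in C\,]\ \ b_1\ \dots\ b_N & b_i': & a_i\\
a_i: & b_1\ \dots\ b_N\ \ b_i' & &\\
u_i: & b_i & &
\end{array}
$$

Let $R_1$ consist of all $a_i$, $z_x$ and $\bar y_x$. Let $R_2$ consist of all $g_C$, and let $R_3$ consist of all $u_i$, $y_x^1$ and $y_x^2$. Two residents are friends unless one lies in $R_1$ and the other in $R_3$. Thus the network is the union of the cliques $R_1\cup R_2$ and $R_2\cup R_3$.

The instance has $n=4N+s$ agents, where $s$ depends only on $\varphi$.

**Lemma 4.1.** *If $\varphi$ is satisfiable, then $I(\varphi,N)$ has a matching of size at least $2N$ that is stable in the associated HRAP instance, and hence is locally stable.*

**Proof.** Fix a satisfying assignment. Assign each true occurrence to its first choice, and each false occurrence $o$ to $d_o$. If $x$ is false, assign $z_x$ to $h_x^2$, and otherwise leave him unmatched. Assign $g_C$ to the first hospital $d_o$ on his list for which $o$ is true. Finally, assign $a_i$ to $b_i'$ and $u_i$ to $b_i$ for every $i$.

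We check that no hospital is in a blocking pair.

- If $x$ is true, then $h_x^1$ and $h_x^2$ hold $y_x^1$ and $y_x^2$, who have no friends on those lists. If $x$ is false, then the only resident ranked above a holder is $z_x$, who has his first choice.
- If $o$ is false, then $d_o$ has its first choice. If $o\in C$ is true, then $o$ has his first choice, and $g_C$ is assigned to $d_o$ or to a hospital he prefers.
- The only friends of $u_i$ on the list of $b_i$ are the residents $g_C$, who prefer their own hospitals.
- The hospital $b_i'$ has its only option. □

**Lemma 4.2.** *If $I(\varphi,N)$ has a locally stable matching $M$ with $|M|>N+s$, then $\varphi$ is satisfiable.*

**Proof.** No resident $g_C$ is assigned to a hospital $b_j$. Otherwise each of $a_1,\dots,a_N$, being a friend of $g_C$ and ranked above him, would be assigned to a hospital that he prefers to $b_j$. There are at most $N-1$ such hospitals.

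Since $|M|>N+s$, some $u_i$ is assigned to $b_i$. Every $g_C$ is a friend of $u_i$ and is ranked above him, so every $g_C$ is matched. Hence $g_C$ is assigned to $d_o$ for some $o\in C$. As $o$ is a friend of $g_C$ and is ranked above him, $o$ has his first choice.

Set $x$ to false exactly when $\bar y_x$ is assigned to $h_x^1$. In that case his friend $z_x$ must be assigned to $h_x^2$, so neither $y_x^1$ nor $y_x^2$ has his first choice. Thus every occurrence that has his first choice is true, and every clause is satisfied. □

**Theorem 4.3.** *Unless P = NP, MAX HR+SN is not approximable within $2-n^{\varepsilon-1}$ for any $\varepsilon\in(0,1)$, where $n$ is the number of agents. This holds even if all capacities are 1 and the network is a union of two cliques. In particular, MAX HR+SN has threshold 2.*

**Proof.** Take $N=(11s)^{\lceil1/\varepsilon\rceil}$. Then $n\le5N$, so $n^{1-\varepsilon}\le 5N/(11s)<N/(2s)$. It follows that
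$$
\frac{2N}{N+s}>2-\frac{2s}{N}>2-n^{\varepsilon-1}.
$$
By Lemmas 4.1 and 4.2, an algorithm with the stated guarantee returns more than $N+s$ pairs exactly when $\varphi$ is satisfiable. □

The same two lemmas apply to MAX HRAP, since stable matchings are locally stable. This has the following consequence.

**Proposition 4.4.** *MAX HRAP has threshold 2 if the residents have linear orders and the hospitals draw their relations from a domain that contains a non-transitive relation. The lower bound holds with unit capacities.*

**Proof.** The domain contains a relation on three options with $e\succ e'\succ e''$ and $e\not\succ e''$. By acyclicity, $e$ and $e''$ are incomparable. Each hospital's relation in $I(\varphi,N)$ is obtained from this one by splitting and deleting options, with $R_1,R_2,R_3$ in the roles of $e,e',e''$. □

## 5 Approximating MAX HRAP

By Proposition 4.4, it remains to consider partial orders. We give two algorithms and then prove that both are optimal.

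### 5.1 Approximation

Assume for now that all capacities are 1. Let $E(v)$ be the set of acceptable pairs containing the agent $v$, and regard $\succ_v$ as a partial order on $E(v)$. For $e\in E(v)$, let $L_v(e)=\{f\in E(v):e\succ_v f\}$. We write $x(S)=\sum_{e\in S}x_e$.

Both algorithms begin by solving the usual linear relaxation:

$$
\begin{aligned}
\text{maximise }\ & x(\mathcal A)\\
\text{subject to }\ & x(E(v))\le1 &&\text{for every agent } v,\\
& x\big(E(r)\setminus L_r(e)\big)+x\big(E(h)\setminus L_h(e)\big)-x_e\ge1 &&\text{for every } e=(r,h)\in\mathcal A,\\
& x\ge0 .
\end{aligned}
$$

The incidence vector of a stable matching is feasible. So if $x$ is an optimal solution, no stable matching has more than $x(\mathcal A)$ pairs.

Put $d_v(e)=x(L_v(e))$. For each $e=(r,h)$, the constraints give

$$
d_r(e)+d_h(e)+x_e\;\le\;x(E(r))+x(E(h))-1\;\le\;x(E(r))\;\le\;1. \tag{1}
$$

By transitivity,

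$$
e\succ_v f\quad\Longrightarrow\quad d_v(f)+x_f\le d_v(e). \tag{2}
$$

The first algorithm applies when the residents have linear orders.

**Algorithm 1.**

1. Compute an optimal solution $x$.
2. Let each hospital $h$ rank $E(h)$ in decreasing order of the *weight* $d_h(e)+x_e$, breaking ties by a linear extension of $\succ_h$.
3. Return a matching $M$ that is stable for the resulting HR instance.

**Lemma 5.1.** *Algorithm 1 returns a stable matching. If every hospital's order has width at most $q$, then $x(\mathcal A)\le(2-1/q)|M|$.*

**Proof.** By (2), the list built in Step 2 is a linear extension of $\succ_h$. Hence $M$ is stable.

Call a pair $e=(r,h)$ *wanted* if $r$ is unmatched, or $e\in M$, or $r$ prefers $e$ to his pair in $M$. Let $W$ be the set of wanted pairs. By stability in the HR instance, the hospital of a wanted pair is matched, and its pair in $M$ has at least the weight of the wanted pair.

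Fix $e=(r,h)\in M$ and let $t=x(E(r))-d_r(e)$. By (1), the weight of $e$ is at most $t$. The set $W\cap E(h)$ has at most $q$ maximal elements under $\succ_h$. It is covered by the sets $L_h(f)\cup\{f\}$, where $f$ ranges over these elements. Each such set has $x$-value equal to the weight of $f$, which is at most $t$. Therefore
$$
x(W\cap E(h))\le\min\{1,qt\}.
$$
Since $r$ has a linear order, we also have $x(E(r)\setminus W)=d_r(e)\le1-t$. The sum $\min\{1,qt\}+1-t$ is largest at $t=1/q$, where it equals $2-1/q$.

Every wanted pair contains a matched hospital, and every other pair contains a matched resident. Summing over $e\in M$ proves the lemma. □

The second algorithm allows partial orders on both sides. Define
$$
\bar d_v(e)=\min\big(\{1\}\cup\{d_v(f):f\succ_v e\}\big).
$$
By (2), $d_v(e)\le\bar d_v(e)\le1$.

**Algorithm 2.**

1. Compute an optimal solution $x$.
2. Replace each pair $e=(r,h)$ by three parallel copies, whose *values* to $r$ and $h$ respectively are
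$$
e^0:\ (d_r(e),\,d_h(e)),\qquad e^r:\ (\bar d_r(e),\,0),\qquad e^h:\ (0,\,\bar d_h(e)).
$$
3. Let each agent $v$ rank its copies in decreasing order of value. Break ties first by a linear extension of $\succ_v$ on the underlying pairs, and then arbitrarily.
4. Find a stable matching of copies by the Gale–Shapley algorithm, which is unaffected by parallel pairs. Return the set $M$ of underlying pairs.

**Lemma 5.2.** *Algorithm 2 returns a stable matching.*

**Proof.** Suppose that $e$ blocks $M$, and let $v$ be either of its agents. Then $v$ is unmatched or holds a copy of a pair $f$ with $e\succ_v f$. That copy has value at most $\bar d_v(f)\le d_v(e)$, and a tie is broken in favour of $e$. So $e^0$ blocks the matching of copies, a contradiction. □

**Lemma 5.3.** *Let $k,\ell\ge1$. If the residents' orders have pair width at most $k$ and the hospitals' orders have pair width at most $\ell$, then Algorithm 2 satisfies*
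$$
x(\mathcal A)\le\Big(1+\frac{k\ell}{k+\ell}\Big)|M|.
$$

**Proof.** For a matched agent $v$, let $\nu(v)$ be the value to $v$ of the copy that it holds. By (1), $\nu(r)+\nu(h)\le1$ for every $(r,h)\in M$.

Let $h$ be a matched hospital, and let $Z_h$ be the set of pairs in $E(h)$ whose resident is unmatched. We claim that $x(Z_h)\le\ell\,\nu(h)$. This is clear if $\nu(h)=1$, so assume that $\nu(h)<1$.

For $e\in Z_h$, the copy $e^h$ does not block, so $\bar d_h(e)\le\nu(h)<1$. Hence $e\in L_h(f)$ for some $f$ with $d_h(f)\le\nu(h)$. Choose a minimal family $f_1,\dots,f_j$ of such pairs whose sets $L_h(f_i)$ cover $Z_h$. By minimality, each $L_h(f_i)$ contains a pair $e_i$ that lies in none of the others. Thus $f_i\succ_h e_{i'}$ if and only if $i=i'$, and so $j\le\ell$. The claim follows.

The pairs with a matched resident have total $x$-value at most $|M|$. By stability, every other pair contains a matched hospital. This gives the first inequality below, and the second is symmetric:
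$$
x(\mathcal A)-|M|\le\ell\sum_{(r,h)\in M}\nu(h),\qquad x(\mathcal A)-|M|\le k\sum_{(r,h)\in M}\nu(r).
$$
Multiplying them by $k$ and $\ell$ respectively and adding, we obtain $(k+\ell)(x(\mathcal A)-|M|)\le k\ell|M|$. □

Neither algorithm needs to know the parameters in its guarantee.

**Theorem 5.4.** *For arbitrary capacities, MAX HRAP is approximable*

*(a) within $2-1/q$, if one side has linear orders and the other has partial orders of width at most $q$;*

*(b) within $2-1/(\ell+1)$, if one side has interval orders and the other has partial orders of pair width at most $\ell$, where $\ell\ge1$.*

**Proof.** Apply ordered cloning for (a) and unordered cloning for (b). By Lemmas 2.1 and 2.2 the optimum is unchanged. All capacities are now 1, so we may exchange the two sides if necessary. Part (a) follows from Lemma 5.1, and part (b) from Lemmas 5.2 and 5.3 with $k=1$. □

### 5.2 Inapproximability

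We use two known results. The first is the strong form of the UGC obtained by Khot and Regev.

**Theorem 5.5 ([14]).** *Assume the UGC. For every $\zeta>0$ and every positive integer $t$ there is a finite set $\Sigma$ for which the following problem is NP-hard. Given a directed multigraph on a set $X$, with a permutation $\pi_e$ of $\Sigma$ on each arc $e$, distinguish between these cases.*

- *Yes: there are $X'\subseteq X$ with $|X'|\ge(1-\zeta)|X|$ and $\lambda:X'\to\Sigma$ such that $\pi_e(\lambda(z))=\lambda(z')$ for every arc $e=(z,z')$ inside $X'$.*
- *No: for every $X'\subseteq X$ with $|X'|\ge\zeta|X|$ and all sets $\Lambda(z)\subseteq\Sigma$ of size at most $t$, some arc $e=(z,z')$ inside $X'$ has $\pi_e(\Lambda(z))\cap\Lambda(z')=\emptyset$.*

The second concerns functions $f:\Omega^\Sigma\to[0,1]$, where $\Omega$ is a finite set with the uniform measure. Let $I_i^{\le D}(f)$ denote the degree-$D$ influence of coordinate $i$, as defined in [7]. These influences are non-negative and sum to at most $D$. They are unchanged when the values of a coordinate are permuted, and they are permuted along with the coordinates. The following is a special case of a theorem of Dinur, Mossel and Regev.

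**Theorem 5.6 ([7, Theorem 3.1]).** *Let $T$ be an irreducible symmetric stochastic matrix on $\Omega$ with positive diagonal, and let $\mu>0$. There are $\tau>0$ and $D$, independent of $\Sigma$, with the following property. If $f,g:\Omega^\Sigma\to[0,1]$ have means at least $\mu$, and no coordinate $i$ has both $I_i^{\le D}(f)\ge\tau$ and $I_i^{\le D}(g)\ge\tau$, then $\langle f,T^{\otimes\Sigma}g\rangle>0$.*

Fix $q\ge2$. A *shift graph* is a directed multigraph, possibly with loops, in which each arc carries a *shift* in $\mathbb Z_q$. Let $V$ be its vertex set.

- The graph is *$\delta$-consistent* if there are $V'\subseteq V$ with $|V'|\ge(1-\delta)|V|$ and $\sigma:V'\to\mathbb Z_q$ such that $\sigma(w)=\sigma(v)+j$ for every arc $(v,w)$ of shift $j$ inside $V'$.
- The graph is *$\delta$-mixing* if every set of at least $\delta|V|$ vertices contains an arc of each shift.

**Lemma 5.7.** *Assume the UGC. For every $q\ge2$ and $\delta\in(0,1)$, it is NP-hard to distinguish $\delta$-consistent shift graphs from $\delta$-mixing ones.*

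**Proof.** Let $\Omega=(\mathbb Z_q\times\{1,\dots,\lceil2/\delta\rceil\})\cup\{*\}$. The group $\mathbb Z_q$ acts on $\Omega$ by adding to the first component and fixing $*$. Define $T(\omega,\omega')$ to be

- $1/|\Omega|$ if $\omega$ or $\omega'$ is $*$;
- $q/|\Omega|$ if neither is $*$ and their first components agree;
- $0$ otherwise.

This matrix satisfies the hypotheses of Theorem 5.6. Let $\tau$ and $D$ be given by that theorem for $\mu=\delta/2$. Take an instance from Theorem 5.5 with $\zeta=\delta/2$ and $t=\lceil D/\tau\rceil$.

Let $V=X\times\Omega^\Sigma$. For every arc $e=(z,z')$ and every $j\in\mathbb Z_q$, add an arc of shift $j$ from $(z,y)$ to $(z',y')$ whenever
$$
T\big(y_i+j,\ y'_{\pi_e(i)}\big)>0\quad\text{for all } i\in\Sigma .
$$

In the Yes case, let $V'=\{(z,y):z\in X',\ y_{\lambda(z)}\ne*\}$, and let $\sigma(z,y)$ be the first component of $y_{\lambda(z)}$. Then $|V'|\ge(1-\delta/2)^2|V|\ge(1-\delta)|V|$. Taking $i=\lambda(z)$ in the displayed condition shows that every arc inside $V'$ is respected.

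In the No case, let $S\subseteq V$ have at least $\delta|V|$ vertices, and let $j\in\mathbb Z_q$. Write $f_z$ for the indicator function of $\{y:(z,y)\in S\}$. The set $X'$ of those $z$ for which $f_z$ has mean at least $\delta/2$ satisfies $|X'|\ge\zeta|X|$. The sets $\Lambda(z)=\{i:I_i^{\le D}(f_z)\ge\tau\}$ have size at most $t$. So some arc $e=(z,z')$ inside $X'$ has $\pi_e(\Lambda(z))\cap\Lambda(z')=\emptyset$.

Define $f(y)=f_z((y_i-j)_{i\in\Sigma})$. Define $g(y)=f_{z'}(y')$, where $y'_{\pi_e(i)}=y_i$ for all $i$. No coordinate has influence at least $\tau$ on both $f$ and $g$, so $\langle f,T^{\otimes\Sigma}g\rangle>0$. This says that $S$ contains an arc of shift $j$. □

We need several copies of each arc, distinguished by colours, without creating parallel pairs. For Section 6.1 we also need to avoid 4-cycles. The *double* of a shift graph is the bipartite multigraph with vertices $a_v,b_v$ and an edge $a_vb_v$ for each $v\in V$, and an edge $a_vb_w$ for each arc $(v,w)$.

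**Lemma 5.8.** *Fix $\delta\in(0,1)$ and a finite set of colours. From a shift graph $G_0$ we can construct in polynomial time a shift graph $G$ with coloured arcs and vertex set $V$ such that:*

*(a) the double of $G$ has no parallel edges and no 4-cycle;*

*(b) if $G_0$ is $\delta$-consistent, then so is $G$;*

*(c) if $G_0$ is $\delta$-mixing, then every set of at least $2\delta|V|$ vertices of $G$ contains an arc of any prescribed shift and colour.*

**Proof.** Number the pairs (arc of $G_0$, colour) as $1,\dots,m$. Let $P$ be the least prime greater than both $m$ and $(2+2/\delta)^2$. Let $\mathbb F$ be the field of order $P^3$, with trace map $\mathrm{Tr}:\mathbb F\to\mathbb F_P$. For $1\le e\le m$ put
$$
U_e=\{t\in\mathbb F:\mathrm{Tr}(t^3)=e\}.
$$
These sets are disjoint and do not contain 0.

Let $V=V(G_0)\times\mathbb F^2$. Suppose that pair number $e$ consists of an arc $(v,w)$ and a colour. For all $g\in\mathbb F^2$ and $t\in U_e$, add an arc from $(v,g)$ to $(w,g+(t,t^2))$ with the shift of $(v,w)$ and that colour. Part (b) follows by letting each vertex $(v,g)$ inherit the label of $v$.

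For (a), call $t$ the *parameter* of the corresponding edge of the double, and give each edge $a_vb_v$ the parameter 0. Distinct edges at a vertex have distinct parameters. The ends of an edge determine its parameter, so there are no parallel edges. The parameters around a 4-cycle would satisfy $t_1+t_3=t_2+t_4$ and $t_1^2+t_3^2=t_2^2+t_4^2$. As $P$ is odd, this gives $\{t_1,t_3\}=\{t_2,t_4\}$. Two adjacent edges would then have the same parameter, which is impossible.

For (c), let $\psi(t)=\exp(2\pi \mathrm i\,\mathrm{Tr}(t)/P)$. For $\alpha,\beta\in\mathbb F$ we have
$$
\sum_{t\in U_e}\psi(\alpha t+\beta t^2)=\frac1P\sum_{\lambda\in\mathbb F_P}\exp(-2\pi \mathrm i\lambda e/P)\sum_{t\in\mathbb F}\psi(\lambda t^3+\beta t^2+\alpha t).
$$
Weil's bound [17, Theorem 5.38] states that $|\sum_t\psi(f(t))|\le(\deg f-1)\sqrt{|\mathbb F|}$ for a polynomial $f$ with $1\le\deg f<P$. Hence $|U_e|\ge P^2-2P^{3/2}$, and the left side has modulus at most $2P^{3/2}$ whenever $(\alpha,\beta)\ne(0,0)$.

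Let $Y,Y'\subseteq\mathbb F^2$ each have density at least $\delta$. By Fourier expansion on $\mathbb F^2$ and the Cauchy–Schwarz inequality, the number of pairs $(g,t)\in Y\times U_e$ with $g+(t,t^2)\in Y'$ is at least
$$
\frac{|U_e||Y||Y'|}{|\mathbb F|^2}-2P^{3/2}\sqrt{|Y||Y'|}\;\ge\;\sqrt{|Y||Y'|}\,\big(\delta|U_e|-2P^{3/2}\big).
$$
This is positive by the choice of $P$.

Now let $S\subseteq V$ have density at least $2\delta$. For at least a $\delta$ fraction of the vertices $v$ of $G_0$, the set $\{g:(v,g)\in S\}$ has density at least $\delta$. These vertices contain an arc of the prescribed shift. Applying the previous paragraph to that arc and the prescribed colour gives the required arc in $S$. □

We now build two HRAP instances from $G$, both with unit capacities. Let $K$ be a positive integer. For each $v\in V$ there is a resident $a_v$ and a hospital $b_v$. Some arcs $(v,w)$ give acceptable pairs $(a_v,b_w)$, which we call *links*. Each link has a *class* in $\{1,\dots,K\}$, and links of equal class within a chain are ordered arbitrarily.

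**Instance $I_1$.** Here $q\ge2$ is arbitrary and the colours are $1,\dots,K$. An arc of shift $j\ne0$ and colour $k$ gives a link of class $k$ and *type* $j$. The pair $(a_v,b_v)$ is acceptable. For each $v$, add a hospital $b_v'$ whose only option is $a_v$. For each $v$ and each $j\ne0$, add a resident $u_{v,j}$ whose only option is $b_v$.

- The resident $a_v$ ranks $b_v$ first, then his links in *increasing* order of class, and then $b_v'$.
- The order of $b_v$ is a disjoint union of $q$ chains. One consists of $a_v$ alone. For $j\ne0$, chain $j$ consists of the links of type $j$ in *decreasing* order of class, followed by $u_{v,j}$.

**Instance $I_2$.** Here $q=2$ and the colours are the pairs $(i,k)$ with $i\in\mathbb Z_2$ and $1\le k\le K$. An arc of shift $j$ and colour $(i,k)$ gives a link of class $k$ and *type* $(i,\,i+j+1)$. The pair $(a_v,b_v)$ is not acceptable. For each $v$ and each $i\in\mathbb Z_2$, add a hospital $b'_{v,i}$ whose only option is $a_v$, and a resident $u_{v,i}$ whose only option is $b_v$.

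- The order of $a_v$ is a disjoint union of two chains. Chain $i$ consists of the links of types $(i,\cdot)$ in *increasing* order of class, followed by $b'_{v,i}$.
- The order of $b_v$ is a disjoint union of two chains. Chain $i$ consists of the links of types $(\cdot,i)$ in *decreasing* order of class, followed by $u_{v,i}$.

In both instances the type of a link specifies the chains in which it lies, and there are at most $2q$ types. Links are included in order to block, but they can also be used in a matching. The opposite orders on classes will prevent a stable matching from gaining by this.

**Lemma 5.9.** *If $G_0$ is $\delta$-consistent, then $I_1$ has a stable matching of size at least $(1-\delta)(2-1/q)|V|$, and $I_2$ has one of size at least $2(1-\delta)|V|$.*

**Proof.** By Lemma 2.2 it suffices to find loosely stable matchings. Let $\sigma:V'\to\mathbb Z_q$ witness that $G$ is $\delta$-consistent. We leave the agents belonging to vertices outside $V'$ unmatched. Only a link can firmly block, because every other pair has an agent who prefers it to no other option.

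For $I_1$, add a constant to $\sigma$ so that 0 is a least frequent label. If $\sigma(v)=0$, use the pair $(a_v,b_v)$. Otherwise use $(a_v,b'_v)$ and $(u_{v,\sigma(v)},b_v)$. This matching has at least $(2-1/q)|V'|$ pairs. If a link $(a_v,b_w)$ of type $j$ firmly blocks it, then $v,w\in V'$, $\sigma(v)\ne0$ and $\sigma(w)=j$. This contradicts $\sigma(w)=\sigma(v)+j$.

For $I_2$, use $(a_v,b'_{v,\sigma(v)})$ and $(u_{v,\sigma(v)},b_v)$ for every $v\in V'$. If a link $(a_v,b_w)$ of type $(i,i+j+1)$ firmly blocks, then $\sigma(v)=i$ and $\sigma(w)=i+j+1$. This again contradicts $\sigma(w)=\sigma(v)+j$. □

**Lemma 5.10.** *If $G_0$ is $\delta$-mixing, then every stable matching $M$ of $I_1$ or $I_2$ satisfies*
$$
|M|\le\Big(1+\frac1{K+1}+4qK\delta\Big)|V|.
$$

**Proof.** Call $v$ *active* if $(a_v,b_v)\notin M$. For an active vertex $v$, define two numbers.

- Let $\alpha(v)$ be the class of the link held by $a_v$, or $K+1$ if he holds no link.
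- Let $\beta(v)$ be the class of the link held by $b_v$, or $0$ if it holds no link.

Also give $v$ a type, namely the one whose two chains contain the partners of $a_v$ and $b_v$. If either agent is unmatched, make the corresponding choice arbitrarily.

Fix a type and a class $k$. Let $S$ be the set of active vertices of this type with $\beta(v)<k<\alpha(v)$. Suppose that $|S|\ge2\delta|V|$. By Lemma 5.8(c), there is a link $(a_v,b_w)$ of this type and class with $v,w\in S$. Since $k<\alpha(v)$, the resident $a_v$ is unmatched or prefers this link to his partner. Since $k>\beta(w)$, the same holds for $b_w$. So the link blocks $M$, a contradiction.

Every active vertex with $\alpha(v)-\beta(v)\ge2$ lies in one of these sets $S$, of which there are at most $2qK$. Hence there are at most $4qK\delta|V|$ such vertices, and
$$
\sum_{v\text{ active}}\big(\alpha(v)-\beta(v)\big)\le|V|+(K+1)\cdot4qK\delta|V|.
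$$

Each link in $M$ joins agents of active vertices. It contributes its class once to $\sum\alpha(v)$ and once to $\sum\beta(v)$, and these contributions cancel. So the left side equals $(K+1)Z$, where $Z$ is the number of active vertices $v$ for which $a_v$ holds no link.

Finally, each pair of $M$ contains either some hospital $b_v$ or one of these $Z$ residents. Thus $|M|\le|V|+Z$, and the bound follows. □

**Theorem 5.11.** *Assume the UGC, and let $\varepsilon>0$. Even with unit capacities and no 4-cycle in the acceptability graph, MAX HRAP is NP-hard to approximate*

*(a) within $2-1/q-\varepsilon$, for any $q\ge2$, when the residents have linear orders and each hospital has a disjoint union of at most $q$ chains, one of which is a single option;*

*(b) within $2-\varepsilon$, when every agent has a disjoint union of at most two chains.*

**Proof.** Choose $K$ sufficiently large and then $\delta$ sufficiently small, and combine Lemmas 5.7–5.10. The acceptability graph is a subgraph of the double of $G$ with vertices of degree 1 attached, so it has no 4-cycle. □

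For unrestricted partial orders on both sides, the bound in (b) is due to Csáji, Király and Yokoi [5]. The classification below needs it for two chains.

### 5.3 The thresholds

We can now state the main result. We use the convention $1/\infty=0$.

**Theorem 5.12.** *Assume the UGC. Let the two sides draw their relations from domains of widths $p$ and $q$, in either order, where $1\le p\le q\le\infty$. Then MAX HRAP has threshold $2-1/q$ if $p=1$, and threshold 2 if $p\ge2$. The upper bounds hold for arbitrary capacities, and the lower bounds hold for unit capacities.*

**Proof.** A domain of width 1 consists of linear orders. The upper bounds therefore follow from Theorem 5.4(a) and the 2-approximation of Section 2.

For the lower bounds we use unit capacities, so the two sides may be exchanged. Every domain contains all linear orders, by repeated splitting of a single option. If either domain contains a non-transitive relation, then $q=\infty$ and Proposition 4.4 applies.

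Otherwise, observe that a domain of width at least $q'$ contains an antichain on $q'$ options. By splitting and deleting, it contains every disjoint union of at most $q'$ chains. If $p\ge2$, Theorem 5.11(b) applies. If $p=1$ and $2\le q<\infty$, Theorem 5.11(a) applies. If $p=1$ and $q=\infty$, we apply Theorem 5.11(a) with arbitrarily many chains. If $p=q=1$, there is nothing to prove. □

For example, suppose that each hospital prefers one resident to another only when two interviewers agree. These relations form a domain of infinite width, so the threshold is 2 even when the residents have strict lists.

The relations of Proposition 3.1 do not form a domain, since a hospital may have any number of incomparable options without having two unrelated two-element chains. Pair width is the appropriate parameter for such relations.

**Theorem 5.13.** *Assume the UGC. Let the two sides have arbitrary partial orders of pair width at most $k$ and at most $\ell$, where $1\le k\le\ell\le\infty$. Then MAX HRAP has threshold $2-1/(\ell+1)$ if $k=1$, and threshold 2 if $k\ge2$.*

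**Proof.** The upper bounds are Theorem 5.4(b) and the 2-approximation. In Theorem 5.11(a), at most $q-1$ chains of a hospital have more than one option, so its order has pair width at most $q-1$. Taking $q=\ell+1$, or $q$ arbitrarily large if $\ell=\infty$, gives the lower bound for $k=1$. The orders in Theorem 5.11(b) have pair width at most 2, which gives the lower bound for $k\ge2$. □

## 6 Some special cases

### 6.1 HR+SN with a fixed pattern of friendships

Let $J$ be a non-empty graph. An HR+SN instance has *pattern* $J$ if the residents on each hospital's list can be divided into groups, possibly empty, indexed by the vertices of $J$, so that the following holds. Two of these residents are friends exactly when their groups are equal or adjacent in $J$. The division may differ from one hospital to another.

A graph with no induced three-vertex path is a disjoint union of cliques. The next theorem therefore covers every pattern.

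**Theorem 6.1.** *Consider MAX HR+SN with unit capacities and pattern $J$. If $J$ has an induced three-vertex path, the threshold is 2. If $J$ is a disjoint union of $q$ cliques, then, assuming the UGC, the threshold is $2-1/q$.*

**Proof.** The instances of Section 4 have the three-vertex path as a pattern, with groups given by $R_1,R_2,R_3$. This proves the first statement.

In the second case, Proposition 3.2(b) shows that each hospital's relation is a disjoint union of at most $q$ chains. By Proposition 3.2(a) and Lemma 2.2, the largest locally stable matching has the same size as the largest stable matching of the HRAP instance. Hence Algorithm 1 returns a locally stable matching within a factor of $2-1/q$ of the optimum. For $q\ge2$, Proposition 3.2(c) shows that the instances of Theorem 5.11(a) arise from HR+SN instances, and these have pattern $J$. □

### 6.2 HRSS with public vacancies

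Askalidis et al. [2] ask about the variant of HRSS in which a resident can block with an undersubscribed hospital whether or not they are acquainted. The matchings allowed in this variant are exactly the stable matchings of the HRAP instance of Proposition 3.1. Making vacancies public turns out not to reduce the optimum.

**Theorem 6.2.** *Any socially stable matching can be converted in polynomial time into one, at least as large, that remains socially stable when vacancies are public. Assuming the UGC, finding a largest matching of the latter kind has threshold $3/2$.*

**Proof.** The first statement follows from Proposition 3.1 and Lemma 2.2. The upper bound is Theorem 5.4(b) with $\ell=1$.

For the lower bound, take $I_1$ with $q=2$. Let $b_v$ list $a_v$ first, followed by its other chain, and let the pairs $(a_v,b_v)$ be the only unacquainted ones. The HRAP instance associated with this HRSS instance is $I_1$. □

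### 6.3 $(2,\infty)$-MAX HRSS

If each resident lists at most two hospitals and all capacities are 1, a maximum socially stable matching can be found in polynomial time [2]. The extension to larger capacities was left open there. It is not possible unless P = NP.

**Theorem 6.3.** *Finding a maximum socially stable matching is NP-hard, even if each resident lists at most two hospitals, each hospital lists at most four residents, and all capacities are at most 2.*

**Proof.** Take a formula $\varphi$ as in Section 4, with residents $y_x^1,y_x^2,\bar y_x,z_x$ for each variable $x$. Create a hospital $h_x$ of capacity 2 with the list
$$
h_x:\quad y_x^1\ \ \ y_x^2\ \ \ z_x\ \ \ \bar y_x .
$$
The resident $z_x$ lists $h_x$ and then a hospital of capacity 1 that lists only him. For each clause $C$, create a hospital $h_C$ of capacity $|C|-1$ that lists the occurrences in $C$. An occurrence of $x$ in $C$ lists $h_x$ and then $h_C$. The only acquainted pairs are the pairs $(z_x,h_x)$. We claim that some socially stable matching matches all residents if and only if $\varphi$ is satisfiable.

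Given a satisfying assignment, send each true occurrence to the hospital of its variable and each false occurrence to the hospital of its clause. Send $z_x$ to $h_x$ if $x$ is false, and to his second choice otherwise. All capacities are respected. If $z_x$ is not at $h_x$, then $h_x$ is full with residents that it prefers to him. So the matching is socially stable.

Conversely, suppose that a socially stable matching matches all residents. Set $x$ to false exactly when $\bar y_x$ is assigned to $h_x$. In that case $z_x$ must hold the other post of $h_x$, so neither $y_x^1$ nor $y_x^2$ is assigned there. Hence every occurrence assigned to the hospital of its variable is true. Each clause $C$ has such an occurrence, because $h_C$ has only $|C|-1$ posts. □

## 7 Open problems

Theorem 6.1 is restricted to unit capacities. With larger capacities, a resident may be introduced by one employee and displace another, so local stability is no longer described by a relation between pairs of residents. The threshold for a pattern of $q$ disjoint cliques remains to be found in that setting. It is also open for networks that are disjoint unions of cliques as a whole, rather than on each hospital's list.

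Theorem 5.12 relies on closure under splitting, which fails for preference lists with ties. It would be interesting to have one formula for the threshold that covers all classes closed under deleting options. Finally, both of our algorithms solve a linear program before a single run of the Gale–Shapley algorithm. We do not know whether the same factors can be achieved in linear time.
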